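# The Exact Power of Quantifier Prefixes with Imperfect Information

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantifier prefixes in which only the verifier has imperfect information obey a dichotomy: each is first-order or expresses an NP-complete problem. *Alternating Dependence/Independence-Friendly Logic* (ADIF) restricts both players, and its prefixes jointly reach full Second-Order Logic. We determine the power of every single prefix. Three rewriting rules compute a normal form, from which one reads off a *level* $k$. Prefixes of level $0$ are first-order. Every other prefix has a model-checking problem complete for $\Sigma^p_k$, $\Pi^p_k$ or $\Theta^p_{k+1}$, and occupies the corresponding place in the projective hierarchy on countable structures.

We also settle the problem of a *game-theoretic semantics* for prenex ADIF sentences on infinite structures. A transfinite repetition of Hintikka's game is determined and adequate on every structure. Length $\omega$ can suffice on all structures exactly at level $0$. With a Borel winning condition, it can suffice on countable structures exactly at levels $0$ and $1$.

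## 1. Introduction

A quantifier prefix describes a game, and its dependence constraints say who knows what during a play. Henkin (1961) observed that hiding moves from the verifier, Eloise, leads beyond *First-Order Logic* (FOL). *Independence-Friendly Logic* (IF), due to Hintikka and Sandu (1989), makes such hiding a general device. Henkin prefixes already express the whole existential fragment $\Sigma^1_1$ of *Second-Order Logic* (SOL) (Enderton, 1970; Walkoe, 1970).

A finer question is what an individual pattern of information is worth. Blass and Gurevich (1986) proved that every non-linear Henkin quantifier whose variables range over the whole domain expresses an NP-complete problem. Sevenster (2014) extended this to IF: a prefix without requantification is either equivalent to a first-order one or NP-hard. Barbero (2021) partially classified the non-prenex case. *Henkin logic*, in which Henkin quantifiers are nested and negated freely, captures $\Theta^p_2$ on ordered finite structures (Gottlob, 1997) and stays within $\Delta^1_2$ (Enderton, 1970).

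In these works a prefix restricts only one player. Bellier et al. (2023) introduced ADIF in order to restrict both Eloise and her opponent Abelard at once. They showed that its prenex sentences have the power of SOL and can be model-checked in polynomial space. These results concern the prenex fragment as a whole. They do not say when a restriction on the second player adds anything, or how much it adds.

A second question concerns games. Väänänen (2007) remarked that *Team Logic*, which adds contradictory negation to a logic of imperfect information, seems to have no semantic game whose moves are individual elements. Bradfield (2013) enforced dependence constraints by playing Hintikka's game repeatedly. Bellier et al. added priorities and obtained a determined game for prenex ADIF, and thus for SOL and Team Logic, on finite structures. They left infinite structures open.

In this work we answer both questions by means of one invariant, the level of a prefix, which is computable in polynomial time. The outcome is as follows.

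| Level | Definable in | Model checking | Adequate game of length $\omega$ with first-order moves |
|---|---|---|---|
| $0$ | FOL | in $\mathrm{AC}^0$ | exists on all structures |
| $1$ | Henkin logic, not FOL | complete for NP, coNP or $\Theta^p_2$ | a Borel one on countable structures; none on all structures |
| $k\ge2$ | SOL, not Henkin logic | complete for $\Sigma^p_k$, $\Pi^p_k$ or $\Theta^p_{k+1}$ | a Borel one on finite structures; no Borel one on countable structures |

At every level, a simple repeated game of transfinite length is adequate on all structures, and we determine exactly which lengths work.

Our rewriting rules are two-sided relatives of the IF quantifier rules of Caicedo et al. (2009) and Sevenster (2014). The main difficulty is to show that they miss nothing, that is, that a prefix they cannot simplify is as hard as it looks. This follows from a universality theorem, which programs any such prefix to compute all the functions of its level.

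## 2. Quantifier Prefixes

### 2.1. Semantics

We work in ZFC. A *prefix* is a sequence $\wp=Q_1^{W_1}x_1\cdots Q_n^{W_n}x_n$, where $Q_i\in\{\exists,\forall\}$, the variables $x_i$ are distinct, and $W_i\subseteq\{x_1,\dots,x_{i-1}\}$. We say that $x_i$ *sees* the variables in $W_i$. This is the dependence constraint $+W_i$ of ADIF. An independence constraint is read as dependence on the remaining earlier variables. Eloise owns the existential variables and Abelard the universal ones.

Let $A$ be a nonempty set and $V$ a set of variables. We call the assignments $s\in A^V$ *points*, and write $s|W$ for restriction. Functions $F_i\colon A^{W_i}\to A$ determine a unique point $s$ with $s(x_i)=F_i(s|W_i)$ for all $i$. The prefix $\wp$ *accepts* a set of points $\Psi$ if
$$Q_nF_n\cdots Q_1F_1\ \big(\text{the point determined by }F_1,\dots,F_n\text{ lies in }\Psi\big).\tag{1}$$
Note the reversed order. By the Herbrand-Skolem Theorem of Bellier et al. (2023), an ADIF sentence $\wp\psi$ with first-order matrix $\psi$ is true in a structure iff $\wp$ accepts the set of assignments satisfying $\psi$. We need nothing else from the hyperteam semantics.

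The *model-checking problem* $\mathrm{MC}(\wp)$ asks whether $\wp$ accepts a given $\Psi$ over a given finite $A$. Model checking any fixed sentence $\wp\psi$ reduces to it, and it is itself the case of an atomic matrix.

To take prefixes apart we use a richer notation. For a point $s$ on some of the variables, let $\Psi_s=\{t: s\cup t\in\Psi\}$. For $F\colon A^W\to A$ and a distinguished variable $x$, let
$$F^{-1}\Psi=\{s: s[x\mapsto F(s|W)]\in\Psi\}.$$

**Definition 1 (Chains and Modules).** A *chain* is a finite sequence of modules with disjoint sets of variables. A *module* is an expression $Q^Wx[N]$, where $N$ is a chain, $x\notin\mathrm{var}(N)$ and $W\subseteq\mathrm{var}(N)$. It is *existential* or *universal* according to $Q$. It is *simple*, written $Qx$, if $N$ is empty, and *compound* otherwise. Acceptance is defined as follows:

1. the empty chain accepts $\Psi$ if $\Psi$ contains the empty point;
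2. $MN$ accepts $\Psi$ if the module $M$ accepts $\{s: N\text{ accepts }\Psi_s\}$;
3. $\exists^Wx[N]$ (resp., $\forall^Wx[N]$) accepts $\Psi$ if $N$ accepts $F^{-1}\Psi$ for some (resp., every) $F\colon A^W\to A$.

Identifying the prefix $\wp'Q^Wx$ with the module $Q^Wx[\wp']$ gives back (1). A chain of simple modules is an ordinary first-order prefix. We write $N\equiv N'$ if two chains accept the same sets over every domain.

The following facts are immediate by induction. Acceptance is monotone in $\Psi$, the full set is accepted, and the empty set is rejected. Item 2 remains valid when $M$ is a chain. The *dual* of $N$, obtained by exchanging $\exists$ and $\forall$, accepts $\Psi$ iff $N$ rejects the complement of $\Psi$.

### 2.2. Normal Forms

A player need not see every variable of a module to know the whole point, since some of her own moves can be recomputed. The next notion identifies the variables she must see.

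**Definition 2 (Keys).** For a module $M$ of the form $Q^Wx[N]$, put $\mathrm{key}_Q(M)=\mathrm{key}_Q(N)$. For the opposite quantifier $\overline Q$, put $\mathrm{key}_{\overline Q}(M)=\mathrm{var}(M)$. The key of a chain is the union of the keys of its modules.

In particular, $\mathrm{key}_\exists(\exists x)=\emptyset$ and $\mathrm{key}_\exists(\forall x)=\{x\}$.

**Lemma 1 (Keys).** *If a chain $N$ accepts $\Psi$, then it accepts a subset of $\Psi$ whose points have pairwise distinct restrictions to $\mathrm{key}_\exists(N)$.*

All proofs are given in the appendices.

**Lemma 2 (Rewriting Rules).** *For every module $M$ and chain $N$:*

1. $Q^Wx[MN]\equiv M\ Q^{W\cap\mathrm{var}(N)}x[N]$, *if* $\mathrm{key}_Q(M)\subseteq W$;
2. $Q^Wx[NM]\equiv Q^Wx[N]\ M$, *if* $W\cap\mathrm{var}(M)=\emptyset$;
3. $Qx\,Qy\equiv Qy\,Qx$.

The *head* of a nonempty chain is its first module, if that module is compound. Otherwise it is the maximal initial run of simple modules with the same quantifier. The *tail* is defined symmetrically.

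**Definition 3 (Reduced Chains).** Simple modules are *reduced*. A chain is reduced if its modules are. A compound module $Q^Wx[N]$ is reduced if $N$ is reduced and

1. $\mathrm{key}_Q(M)\not\subseteq W$ for each module $M$ in the head of $N$;
2. $W\cap\mathrm{var}(M)\neq\emptyset$ for each module $M$ in the tail of $N$.

**Theorem 1 (Normal Form).** *Every prefix can be rewritten in polynomial time into an equivalent reduced chain.*

**Definition 4 (Level and Type).** A simple module has *level* $0$. The level of a compound module $Q^Wx[N]$ is the least $k\ge1$ such that the modules of $N$ with quantifier $Q$ have level at most $k$ and the others have level at most $k-1$.

The level of a reduced chain is the largest level $k$ of its modules. Its *type* is FO if $k=0$. Otherwise its type is $\Sigma_k$ if all its modules of level $k$ are existential, $\Pi_k$ if all are universal, and $\Theta_{k+1}$ if both kinds occur.

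The level and type of a prefix are those of a normal form. Theorem 2 will show that the choice of normal form does not matter.

### 2.3. Examples

**Example 1.** The Henkin prefix $\forall^\emptyset a\,\forall^\emptyset b\,\exists^ay\,\exists^bz$ has the normal form $\exists^bz[\forall a\,\exists y\,\forall b]$, of type $\Sigma_1$. The prefix $\forall^\emptyset x\,\exists^xy\,\forall^xz$ has the normal form $\forall x\,\forall z\,\exists y$, of type FO.

**Example 2.** The prefix $\wp_1=\exists^\emptyset v\,\forall^\emptyset c\,\exists^vz$ is that of the running example of Bellier et al. Its normal form is $M=\exists^vz[\forall c\,\exists v]$. It can say that, under some truth assignment, every clause $c$ has a variable $v$ whose value $z$ satisfies it.

Now append $\forall^Ww$. For $W=\emptyset$ the normal form is $\forall w\,M$, and for $W=\{c,v,z\}$ it is $M\,\forall w$. Both have type $\Sigma_1$. Each of the six other choices of $W$ gives type $\Pi_2$. By appending alternating quantifiers that see only $v$, one reaches level $k$ with $k+2$ variables.

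**Example 3.** Follow $\wp_1$ by a copy of its dual on new variables, each of which also sees $c$, $v$ and $z$. The normal form is $M$ followed by a copy of the dual of $M$. Its type is $\Theta_2$.

## 3. Classification

### 3.1. Complexity and Definability

Recall that $\Theta^p_{k+1}$ consists of the problems solvable in polynomial time with one round of parallel queries to a $\Sigma^p_k$ oracle. Any constant number of rounds gives the same class (Wagner, 1990; Buss and Hay, 1991). Boldface symbols denote projective classes, for which we refer to Kechris (1995).

**Theorem 2 (Prefix Classification).** *Let $\wp$ be a prefix, and let $X_\wp$ be the set of relations that it accepts over the domain $\omega$.*

1. *If $\wp$ has type FO, it is equivalent to an ordinary first-order prefix.*
2. *If $\wp$ has type $\Sigma_k$, then $\mathrm{MC}(\wp)$ is $\Sigma^p_k$-complete, acceptance is $\Sigma^1_k$-definable over all structures, and $X_\wp$ is $\boldsymbol\Sigma^1_k$-complete. The dual holds for type $\Pi_k$.*
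3. *If $\wp$ has type $\Theta_{k+1}$, then $\mathrm{MC}(\wp)$ is $\Theta^p_{k+1}$-complete, acceptance is both $\Sigma^1_{k+1}$- and $\Pi^1_{k+1}$-definable over all structures, and $X_\wp$ is hard for both $\boldsymbol\Sigma^1_k$ and $\boldsymbol\Pi^1_k$.*

*Hardness refers to polynomial-time many-one reductions for $\mathrm{MC}(\wp)$ and to continuous reductions for $X_\wp$.*

The projective hierarchy is strict. Prefixes of different types are therefore never equivalent, without any assumption from complexity theory. We also obtain an exact criterion for when restricting both players goes beyond nesting one-sided quantifiers.

**Corollary 1 (Definability).** *A prefix is definable in FOL iff it has level $0$. It is definable in Henkin logic iff it has level at most $1$.*

The one-sided dichotomy for $\forall$ and $\exists$ is a special case.

**Corollary 2 (Sevenster, 2014).** *If every universal variable sees all earlier variables, then the prefix is first-order or its model-checking problem is NP-complete.*

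### 3.2. Universality

The lower bounds must cover arbitrarily nested modules. A function may see a single variable or all but one, and the variable it misses may lie deep inside another module. We therefore prove by induction a statement stronger than hardness.

First, each variable $v$ may be given its own nonempty *range* $B_v\subseteq A$, in which its function must take values.

**Lemma 3 (Ranges).** *For every chain $N$ and ranges $(B_v)$, there is a set $\Delta$ disjoint from $\prod_vB_v$ with the following property. For all $\Psi\subseteq\prod_vB_v$, the chain accepts $\Psi$ with these ranges iff it accepts $\Psi\cup\Delta$ over $A$. Membership in $\Delta$ depends only on which coordinates are in range.*

A *circuit* for $N$ consists of a domain and two disjoint sets of points $\Gamma$ and $I$. The points of $I$ are its *inputs*. It *accepts* $E\subseteq I$ if $N$ accepts $\Gamma\cup E$. A circuit thus computes a monotone Boolean function. By Lemma 3, its domain can be enlarged without changing its inputs or this function.

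We use three basic constructions.

- Singleton ranges give a *wire* through any chosen point, that is, a circuit with that one input which computes the identity.
- The simple modules $\exists u$ and $\forall u$ compute the disjunction and the conjunction of any nonempty set of points.
- Take a circuit for $M$ and, for each of its inputs $s$, a circuit for $N$. Put the latter in the section $\Psi_s$. Make every other section full or empty, according to whether its point lies in $\Gamma$. The result is a circuit for $MN$ that computes the composite function.

The position of the inputs matters. An enclosing function that does not see $u$ must take a single value on points differing only at $u$.

**Definition 5 (Configurations).** A *line* with *direction* $u$ is a nonempty set of points that agree outside the variable $u$. A *configuration* is a set $D$ of points partitioned into lines, each with a specified direction, such that points on different lines differ in every coordinate. A set $R\subseteq D$ is *$Q$-admissible* for a module $M$ if it has at most one point on each line whose direction is outside $\mathrm{key}_Q(M)$.

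We treat two settings together.

- In the *finite setting*, all index sets are finite. A *$\Sigma_k$ condition* on a set of bits is a quantified Boolean formula with these bits free and $k$ alternating blocks, the first existential. For a fixed module, constructions must run in polynomial time.
- In the *countable setting*, all index sets and domains are at most countable. A $\Sigma_k$ condition is a $\boldsymbol\Sigma^1_k$ set of bit assignments.

A $\Pi_k$ condition is the negation of a $\Sigma_k$ condition. Subsets of $D$ are identified with their characteristic bits.

**Theorem 3 (Universality).** *In either setting, let $M$ be a reduced compound module of level $k$, let $D$ be a configuration on its variables, and let $h$ be a $\Sigma_k$ condition on subsets of $D$. Then $M$ has a circuit with input set $D$ such that, for all $E\subseteq D$:*

1. *if $M$ is existential, the circuit accepts $E$ iff some $\exists$-admissible $R\subseteq E$ satisfies $h$;*
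2. *if $M$ is universal, the circuit rejects $E$ iff some $\forall$-admissible $R\subseteq D\setminus E$ satisfies $h$.*

By Lemma 1, admissibility cannot be dropped. In the proof, Eloise stores a certificate in the function for the outermost variable and copies its bits to the places where they are needed. The tail condition of Definition 3 lets her tell these places apart. The head condition lets Abelard audit each copy without her noticing.

## 4. Game-Theoretic Semantics

### 4.1. Arbitrary Structures

The following game keeps the repetition of Bradfield (2013) and the priorities of the independence game of Bellier et al. (2023). It has no phases or buckets, and so needs no special rule at limit stages.

**Construction 1 (Repeated Game).** Let $\lambda$ be a limit ordinal. The game $G_\lambda(\wp,A,\Psi)$ has perfect information and $\lambda$ rounds. In round $t$, the owners of $x_1,\dots,x_n$ choose in this order elements $s_t(x_1),\dots,s_t(x_n)$ of $A$.

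The variable $x_i$ is *eventually uniform* if, on some final segment of the rounds, $s_t|W_i=s_{t'}|W_i$ implies $s_t(x_i)=s_{t'}(x_i)$. The winner is decided as follows:

1. if some variable is not eventually uniform, the owner of the last such variable in $\wp$ loses;
2. otherwise, by induction on $i$, the point $s_t$ is eventually constant, and Eloise wins iff this point lies in $\Psi$.

A game is *adequate* if Eloise has a winning strategy when $\wp$ accepts $\Psi$, and Abelard has one otherwise. An adequate game is in particular determined.

**Theorem 4 (Transfinite Adequacy).** *The game $G_\lambda(\wp,A,\Psi)$ is adequate for all $\wp$ and $\Psi$ iff $\mathrm{cf}(\lambda)>|A|$.*

One can thus take $\lambda=\omega$ on finite structures and $\lambda=|A|^+$ on infinite ones. Sentences of SOL and of Team Logic translate into prenex ADIF (Bellier et al., 2023). Hence they have, on every structure, a determined perfect-information game in which the players choose only elements.

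### 4.2. Games of Length $\omega$

It remains to ask whether some other game could avoid transfinite plays. We allow arbitrary winning conditions.

**Definition 6 (First-Order Games).** A *first-order game* on $(A,\Psi)$ has $\omega$ rounds. In each, Abelard and then Eloise choose an element of $A$ and a natural number. The *record* of a play lists these numbers, the equalities between the chosen elements, and which tuples of them lie in $\Psi$. A *rule* is a set of records, namely those won by Eloise. Records are coded by reals, so a rule may be *Borel*.

With dummy moves, this covers Hintikka's game, $G_\omega$, and the independence game for an atomic matrix. All three have Borel rules. By Theorem 4, every prefix has a Borel rule adequate on all finite structures.

**Theorem 5 (Limits of Length $\omega$).** *Let $\wp$ be a prefix.*

1. *Some rule is adequate for $\wp$ on all structures iff $\wp$ has level $0$.*
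2. *Some Borel rule is adequate for $\wp$ on all countable structures iff $\wp$ has level at most $1$.*

The positive half of Item 2 iterates the game for $\Sigma^1_1$ sentences that goes back to Svenonius (1965).

## 5. Discussion

A single computable invariant governs the complexity, the definability and the possible semantic games of an ADIF prefix. Imperfect information on both sides leads beyond Henkin logic exactly when, in the normal form, a compound module of one player occurs inside a compound module of the other. Each further alternation of this nesting adds one level.

Our results concern prenex sentences in which each variable is quantified once and ranges over the whole domain. We have not treated open or non-prenex formulae. The classification of syntactic trees by Barbero (2021) is partial even for IF. Variables with a fixed finite range would also change the picture, since Blass and Gurevich (1986) found nondeterministic logarithmic space among Henkin quantifiers with Boolean variables.

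## Appendix A. Proofs of Section 2

Theorem 1 rests on Lemma 2, which rests on Lemma 1.

**Proof of Lemma 1.** Call a subset as in the statement *suitable*, and argue by induction. The empty chain and universal modules are trivial.

For $\exists^Wx[N]$, take a witness $F$ and a set $S\subseteq F^{-1}\Psi$ suitable for $N$. Then $\{s[x\mapsto F(s|W)]:s\in S\}$ is suitable.

For $MN$, take $S\subseteq\{s:N\text{ accepts }\Psi_s\}$ suitable for $M$. For each $s\in S$, take $T_s\subseteq\Psi_s$ suitable for $N$. Then $\{s\cup t:s\in S,\ t\in T_s\}$ is suitable. ∎

**Proof of Lemma 2.** By duality, let $Q=\exists$. Item 3 is clear.

For Item 1, let $T$ be the set of points $s$ of $M$ such that $\exists^{W\cap\mathrm{var}(N)}x[N]$ accepts $\Psi_s$. The right-hand side holds iff $M$ accepts $T$. Suppose that $F$ witnesses the left-hand side. Whenever $N$ accepts $(F^{-1}\Psi)_s$, fixing the arguments of $F$ that come from $s$ shows that $s\in T$. So $M$ accepts $T$ by monotonicity.

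Conversely, suppose that $M$ accepts $T$. By Lemma 1, it accepts some $S\subseteq T$ on which $s\mapsto s|(W\cap\mathrm{var}(M))$ is injective. Choose a witness $F_s$ for each $s\in S$. By injectivity, a single $F$ agrees with $F_s$ above each $s\in S$. This $F$ witnesses the left-hand side.

For Item 2, no $F\colon A^W\to A$ depends on a variable of $M$. Hence
$$\{s:M\text{ accepts }(F^{-1}\Psi)_s\}=F^{-1}\{t:M\text{ accepts }\Psi_t\},$$
where $s$ ranges over points on $\mathrm{var}(N)$ and $t$ over points on $\mathrm{var}(N)\cup\{x\}$. Each side of the rule says that $N$ accepts this set for some $F$. ∎

**Proof of Theorem 1.** Let $N$ be a reduced chain equivalent to $\wp'$. Then $\wp'Q^Wx\equiv Q^Wx[N]$. Suppose that a module in the head or tail of the bracket violates Definition 3. Move it to the corresponding end by Rule 3, and extract it by Rule 1 or 2. Repeat until no such module remains.

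Each extraction shortens the bracket and leaves the extracted module unchanged. At the end the bracket is empty or Definition 3 holds. There are at most $n$ extractions for each of the $n$ quantifiers. ∎

## Appendix B. Proofs of Section 3

Theorem 3 is proved by induction together with the auxiliary Lemma 4, and both use Lemma 3. Theorem 2 follows from these and Theorem 1.

**Proof of Lemma 3.** Order the variables of a chain module by module, from left to right. Inside $Q^Wx[N]$, put $x$ after the variables of $N$. Let $\Delta$ consist of the points whose first out-of-range variable exists and is universal. We argue by induction.

Consider $MN$. If a point $s$ of $M$ is out of range, then $(\Psi\cup\Delta)_s$ is full or empty, according to whether $s$ lies in the set $\Delta$ of $M$. If $s$ is in range, apply the hypothesis for $N$. Then apply the hypothesis for $M$.

Consider $Q^Wx[N]$. On out-of-range points of $N$, the set $F^{-1}(\Psi\cup\Delta)$ coincides with the set $\Delta$ of $N$, for every $F$. Replacing the values of $F$ outside $B_x$ by values in $B_x$ can only enlarge this set if $Q=\exists$, and only shrink it if $Q=\forall$. So it suffices to consider functions with values in $B_x$, and the hypothesis for $N$ applies. ∎

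We use the following standard facts, valid in both settings.

- $\Sigma_k$ conditions are closed under existential quantification of bits, and under conjunctions and disjunctions of polynomial (resp., countable) size.
- A $\Sigma_{k+1}$ condition is an existential quantification of a $\Pi_k$ condition.
- A $\Sigma_1$ condition is an existential quantification of a CNF.

In the countable setting, a CNF may have countably many clauses of countable length. The last fact then holds because analytic sets are projections of $G_\delta$ sets, and each basic clopen set can be named by an auxiliary bit.

**Lemma 4 (Gates).** *Let $K$ be a reduced compound module of level $m$ for which Theorem 3 holds, and let $D$ be a configuration. Suppose we are given:*

- *a family of subsets of $D$, called clauses, each meeting every line at most once;*
- *a condition $g$ on a set of bits, which is $\Sigma_m$ if $K$ is existential and $\Pi_m$ otherwise;*
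- *for each bit $z$, two distinct points $z^0,z^1\in D$, called its rails.*

*Assume that no line contains rails of two different bits, and that each line containing a rail is a singleton or has its direction in $\mathrm{key}_\exists(K)$.*

*Then $K$ has a circuit with input set $D$ and the following property. If the rails in $E$ are exactly the points $z^{\alpha(z)}$ for an assignment $\alpha$, the circuit accepts $E$ iff $g(\alpha)$ holds and some $\exists$-admissible $R\subseteq E$ meets every clause.*

**Proof.** Suppose that $K$ is existential. Apply Theorem 3 to the condition "$R$ meets every clause and contains all rails $z^{\alpha'(z)}$ of some $\alpha'$ satisfying $g$". If $R\subseteq E$, then $\alpha'=\alpha$. Conversely, adding rails to an admissible set keeps it admissible.

Suppose that $K$ is universal, so that every set is $\exists$-admissible. Apply Theorem 3 to the condition "$R$ is a clause, or $R$ is the set of rails $z^{1-\alpha'(z)}$ of some $\alpha'$ falsifying $g$". Each such $R$ meets every line at most once, so it is $\forall$-admissible. The circuit therefore rejects $E$ iff $E$ misses a clause or $g(\alpha)$ fails. ∎

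Call a set of points *scattered* if any two of them differ in every coordinate. Such a set is a configuration of singleton lines. By Lemma 4, $K$ computes the conjunction and the disjunction of any scattered set, and it evaluates $g$ on scattered rails.

**Proof of Theorem 3.** We use induction on the number of variables. By duality, let $M=\exists^Wx[N]$ with $N=M_1\cdots M_r$, and put $V_j=\mathrm{var}(M_j)$. Lemma 4 applies to every compound $M_j$. So every $M_j$ that is not simple universal computes disjunctions of scattered points. Every $M_j$ that is not simple existential computes conjunctions of scattered points.

Since $M$ is reduced, we have three facts.

- **(F1)** There is $u_0\in\mathrm{key}_\exists(M_1)\setminus W$. If $M_1$ is simple, then $M_1=\forall u_0$ and no variable of the head is in $W$.
- **(F2)** $W\cap V_r\neq\emptyset$.
- **(F3)** If $M_j=Qu$ is simple and $u\notin W$, then some later module is not a simple module with quantifier $Q$. Otherwise $M_j$ would be in the tail.

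A value is *fresh* if it occurs neither in $D$ nor earlier in the construction. A point is fresh if all its values are. To *follow* a point through some modules is to use the wires through its restrictions to them. The *fibre* of a point $s$ of $N$ is $s|W$. For $p\in D$, let $e_p$ be the truth value of $p\in E$.

*Step 1: Certificates.* Take a bit $y_p$ for each $p\in D$, a bit $n_\ell$ for each line $\ell$, and auxiliary bits. For an assignment $\alpha$, put $R(\alpha)=\{p:\alpha(y_p)=1\}$.

There are a CNF $\theta$ and a condition $g$ such that the admissible sets satisfying $h$ are exactly the sets $R(\alpha)$ with $\alpha\models\theta\wedge g$. We choose them as follows.

- The CNF $\theta$ implies that $R(\alpha)$ is admissible, and that $n_\ell$ is true iff $R(\alpha)\cap\ell=\emptyset$. Its clauses are nonempty and contain no bit twice.
- If $k=1$, then $\theta$ also expresses $h$, and $g$ is true.
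- If $k>1$, then some compound $M_i$ is existential of level $k$ or universal of level $k-1$. In the first case, $g$ is $h$. In the second, $g$ is the $\Pi_{k-1}$ condition left when the first block of $h$ is turned into auxiliary bits.

For a line $\ell$, let $\varphi_\ell=\bigwedge_{p\in\ell}(\neg y_p\vee e_p)$. We must build a circuit that accepts $E$ iff
$$\text{some }\alpha\text{ satisfies }\theta,\ g\text{ and every }\varphi_\ell.\tag{2}$$
Observe that, if the direction of $\ell$ is $x$ or lies in some $V_j\setminus\mathrm{key}_\exists(M_j)$, then $\theta$ allows at most one true $y_p$ on $\ell$.

*Step 2: Terminals.* We shall build a circuit $C$ for $N$, whose inputs we call *terminals*. We turn $C$ into a circuit $(\Gamma,D)$ for $M$ by specifying the status of every extension $s[x\mapsto a]$. If $s$ is not a terminal, its extensions are all in $\Gamma$ or all outside, according to the status of $s$ in $C$.

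Given $E$ and a function $F$, a terminal $s$ is *on* if $s[x\mapsto F(s|W)]\in\Gamma\cup E$. The circuit for $M$ then accepts $E$ iff, for some $F$, the circuit $C$ accepts the set of terminals that are on.

Fix two fresh values $0,1$ for $x$. For each bit $\beta$, fix a fresh *master point* $m_\beta$ of $N$. A function $F$ defines the assignment $\alpha_F$ with $\alpha_F(\beta)=1$ iff $F(m_\beta|W)=1$. There are two kinds of terminal.

- A *reader* has no inputs among its extensions. It is on iff the value of $F$ on its fibre lies in a specified set. In particular, a reader in the fibre of $m_\beta$ can test either literal of $\beta$ under $\alpha_F$.
- A *worker* $s$ has a set of *options* $(a,L)$, with distinct values $a\neq0$, where $L$ is a literal or $\top$. For an option, the point $s[x\mapsto a]$ is an input if it belongs to $D$, and is put in $\Gamma$ otherwise. The other extensions of $s$ are neither inputs nor in $\Gamma$.

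An option $(a,L)$ of $s$ is *available* under $\alpha$ and $E$ if $\alpha\models L$ and $s[x\mapsto a]\in\Gamma\cup E$. The *ideal value* of a worker is true iff it has an available option.

We name two special kinds of worker. A *literal worker* for $L$ is fresh on $V_r$ and has the single option $(1,L)$. Its ideal value is $L$. The *plain worker* for $p\in D$ is the point $p|\mathrm{var}(N)$ with the single option $(p(x),\top)$. Its ideal value is $e_p$.

*Step 3: Work circuits.* Call a line *early* if $M_1$ is compound and the direction of the line lies in $V_1$. Early lines will use plain workers and are handled in Step 4.

For every other line $\ell$ we build a circuit $C_\ell$ for $N$ whose terminals are workers. When $\alpha\models\theta$, it computes $\varphi_\ell$ from their ideal values. Let $u$ be the direction of $\ell$, and fix $c\in\ell$.

**(a)** *Case $u=x$.* Follow $c$ to a single worker, with options $(1,n_\ell)$ and $(p(x),y_p)$ for $p\in\ell$. Its ideal value is
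$$n_\ell\vee\bigvee_{p\in\ell}(y_p\wedge e_p).\tag{3}$$
This equals $\varphi_\ell$, because at most one $y_p$ is true.

**(b)** *Case $u\in V_j$, with $M_j$ compound and $j>1$.* Follow $c$ up to $M_j$. Apply Lemma 4 to the line $\ell|V_j$, together with a fresh point $f_p$ for each $p\in\ell$, and the clauses $\{f_p,\ p|V_j\}$. From $p|V_j$, follow $p$ to its plain worker. From $f_p$, use fresh wires to reach a literal worker for $\neg y_p$.

Acceptance implies $\varphi_\ell$. Conversely, if $\varphi_\ell$ holds, choose $p|V_j$ when $y_p$ is true and $f_p$ otherwise. The chosen set meets every clause, and it is admissible by the observation in Step 1.

**(c)** *Case $M_j=Qu$.* Follow $c$ up to $M_j$. If $Q=\forall$, use $M_j$ as the conjunction of the values $p(u)$, and compute $\neg y_p\vee e_p$ below $p(u)$.

If $Q=\exists$, use $M_j$ as the disjunction of the values $p(u)$ and one fresh value. Compute $y_p\wedge e_p$ below $p(u)$. The fresh value leads by fresh wires to a literal worker for $n_\ell$. This gives (3), which again equals $\varphi_\ell$.

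It remains to compute the binary operation below $p(u)$.

- If $u\in W$, follow $p$ to a worker. Its options are $(p(x),\top)$ and $(1,\neg y_p)$ when $Q=\forall$. Its only option is $(p(x),y_p)$ when $Q=\exists$.
- If $u\notin W$, follow $p$ up to a later module given by (F3). This module computes the required disjunction or conjunction of the restriction of $p$ and a fresh point. From the former, follow $p$ to its plain worker. From the latter, use fresh wires to reach a literal worker for $\neg y_p$ or $y_p$, respectively.

Finally, if $k>1$ and $i>1$, we build a circuit $C_g$. It reaches $M_i$ by fresh wires and evaluates $g$ on fresh scattered rails, by Lemma 4. Each rail leads by fresh wires to a literal worker for the corresponding literal. On ideal values, $C_g$ computes $g(\alpha)$.

Every $p\in D$ now occurs as the point of exactly one option. Moreover, we have the following separation property.

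**(S)** *Among workers and master points, two share a fibre only if they are plain workers of the same line.*

Indeed, literal workers and master points are fresh on $V_r$, which meets $W$ by (F2). The remaining workers are restrictions of points of $D$. Those from different lines differ in every coordinate. A line with non-plain workers of this kind either has only one, in case (a), or has its direction in $W$, in case (c).

*Step 4: Audits.* We construct $C$ so that its output is the conjunction of the following checks:

1. $\alpha_F$ satisfies every clause of $\theta$;
2. for each option $(a,L)$ of each worker $s$, with $L\neq\top$, the *audit* "$F(s|W)\neq a$ or $\alpha_F\models L$" holds;
3. every circuit built in Step 3 accepts;
4. for each point $p$ of an early line, $\alpha_F(y_p)=0$ or the plain worker for $p$ is on;
5. if $k>1$ and $i=1$, then $g(\alpha_F)$ holds.

*Suppose first that $M_1=\forall u_0$.* Checks 4 and 5 are then void. Each circuit of Step 3 begins by using $M_1$ as a wire or a conjunction, on values that no other such circuit uses. We use $M_1$ as the conjunction of all these values, together with one fresh value for each clause of $\theta$ and each audit.

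Let $M_l$ be the first module after the head. It exists by (F3), and it is not simple universal. A clause or audit is a disjunction of tests on the fibres of certain points, namely distinct master points and at most one worker. These points are scattered.

Below the fresh value, use wires up to $M_l$. Use $M_l$ as the disjunction of the restrictions of these points to $V_l$. Then follow each point to a reader. By (F1), no variable before $M_l$ is in $W$, so each reader lies in the intended fibre.

*Suppose now that $M_1$ is compound.* We apply Lemma 4 to $M_1$ with the following lines.

- For each bit $\beta$, take two points obtained from $m_\beta|V_1$ by giving $u_0$ fresh values. They form a line with direction $u_0$ and are the rails of $\beta$. From each, follow $m_\beta$ to a reader for the corresponding literal. As $u_0\notin W$, both readers lie in the fibre of $m_\beta$. So exactly the rail given by $\alpha_F$ is on.
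- Each circuit of Step 3 begins with a wire through a point $t$ of $M_1$. Take a line with direction $u_0$ consisting of $t$ and, for each audit of a worker $s$ of that circuit, a copy of $t$ with a fresh value of $u_0$. Below $t$, put the rest of the circuit. From the copy, follow $s$ to a reader. It lies in the fibre of $s$ and tests $F(s|W)\neq a$.
- For each early line $\ell$, take the line $\ell|V_1$. From $p|V_1$, follow $p$ to its plain worker.

These lines form a configuration. Checks 1–4 are conjunctions of clauses over it, and each clause meets every line at most once. Check 5, if present, is the condition on the rails. So if the resulting circuit accepts, all checks hold.

Conversely, suppose that all checks hold. Let $R$ consist of the inputs of $M_1$ that are on, except for the points $p|V_1$ of early lines with $\alpha_F(y_p)=0$. This set meets every clause. It is admissible on lines with direction $u_0$, because $u_0\in\mathrm{key}_\exists(M_1)$. It is admissible on early lines because $\alpha_F\models\theta$. So the circuit accepts.

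*Step 5: Correctness.* Suppose that some $F$ passes all checks. Then $\alpha_F\models\theta$. By the audits, a worker is on only if its ideal value under $\alpha_F$ is true. By monotonicity, checks 3 and 4 still hold when the workers are given their ideal values. Together with check 5, this shows that $\alpha_F$ satisfies $g$ and every $\varphi_\ell$. Hence (2) holds.

Conversely, let $\alpha$ witness (2). Define $F$ as follows.

- On the fibre of $m_\beta$, take the value $\alpha(\beta)$.
- On the fibres of the plain workers of a line, take the common $x$-value of that line.
- On the fibre of any other worker, take the value of an available option if there is one, and $0$ otherwise.

Elsewhere $F$ is arbitrary. By (S), it is well defined. We have $\alpha_F=\alpha$, all audits hold, and each worker is on iff its ideal value is true. So all checks hold.

In the finite setting, the construction makes polynomially many recursive calls on data of polynomial size, and the depth of the recursion depends only on $M$. It therefore runs in polynomial time. In the countable setting, it uses only countably many values. ∎

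**Proof of Theorem 2.** Fix a normal form of $\wp$. Item 1 is immediate.

*Upper bounds.* Suppose that $M$ and $N$ are $\Sigma^1_k$-definable, with $k\ge1$. By monotonicity, $MN$ accepts $\Psi$ iff $M$ accepts some $S$ such that $N$ accepts $\Psi_s$ for all $s\in S$. Since $\Sigma^1_k$ is closed under first-order quantification, $MN$ is $\Sigma^1_k$-definable. So is $\exists^Wx[N]$.

By induction and duality, an existential (resp., universal) module of level $k\geq1$ is $\Sigma^1_k$-definable (resp., $\Pi^1_k$-definable). The definability claims follow. So does membership in $\Sigma^p_k$ or $\Pi^p_k$, by Stockmeyer (1976).

For type $\Theta_{k+1}$, evaluate the modules from right to left, on all sections of the current relation. Each module takes one round of parallel queries to a $\Sigma^p_k$ oracle. Hence the problem lies in $\Theta^p_{k+1}$.

*Lower bounds.* Let $K$ be an existential module of level $k\ge1$ in the normal form, and use wires for the other modules. Theorem 3 with $D=\emptyset$ reduces the truth of closed $\Sigma_k$ formulae to $\mathrm{MC}(\wp)$.

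In the countable setting, apply Lemma 4 with scattered rails and any $\boldsymbol\Sigma^1_k$ set $g\subseteq2^\omega$. Sending $\alpha$ to the relation in which exactly the rails $z^{\alpha(z)}$ are on is a continuous reduction of $g$ to $X_\wp$. Universal modules are dual.

It remains to prove $\Theta^p_{k+1}$-hardness. This class is closed under complement. By duality, we may therefore assume that an existential module $K$ of level $k$ precedes a universal module $K'$ of level $k$.

A machine with one round of $\Sigma^p_k$ queries accepts iff, for some $j$ between $0$ and the number of queries, both of the following hold:

- $c_j$: there is a set of $j$ true queries such that the machine accepts when exactly these are answered positively;
- $d_j$: there is no set of $j+1$ true queries.

Here $c_j$ is a $\Sigma_k$ statement and $d_j$ is a $\Pi_k$ statement. Apply Theorem 3 to $K$, with scattered inputs $p_j$ and the condition $\bigvee_j(p_j\in R\wedge c_j)$. Below $p_j$, use wires up to $K'$, followed by a circuit without inputs that evaluates $d_j$. The resulting relation is accepted iff $\bigvee_j(c_j\wedge d_j)$. ∎

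**Proof of Corollary 1.** A first-order definition makes $X_\wp$ Borel, and by Theorem 2 this happens only at level $0$.

A module of level at most $1$ is $\Sigma^1_1$- or $\Pi^1_1$-definable. It is therefore definable by a Henkin sentence or the negation of one (Enderton, 1970; Walkoe, 1970). Nesting these definitions defines the chain. Conversely, a definition in Henkin logic puts $X_\wp$ in $\boldsymbol\Delta^1_2$ (Enderton, 1970). By Theorem 2, this is impossible at level $2$ or more. ∎

**Proof of Corollary 2.** When a universal variable sees all earlier ones, Rule 1 empties its bracket. So every compound module arising in the proof of Theorem 1 is existential. The type is therefore FO or $\Sigma_1$. ∎

## Appendix C. Proofs of Section 4

Theorem 4 uses only (1). Theorem 5 uses Theorems 1 and 2 and Lemma 3.

**Proof of Theorem 4.** Assume that $\mathrm{cf}(\lambda)>|A|$. By duality, it suffices to give Eloise a winning strategy when $\wp$ accepts $\Psi$.

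By (1) and choice, there are maps $S_i$, one for each existential $x_i$, with the following property. If $F_i=S_i(F_{i+1},\dots,F_n)$ for all existential $x_i$, then the point determined by $F_1,\dots,F_n$ lies in $\Psi$.

At the start of round $t$, Eloise forms a guess $F_j^t$ for each universal $x_j$. She puts $F_j^t(w)=a$ if there is a round $t_0<t$ with $s_{t_0}|W_j=w$ such that every round in $[t_0,t)$ with this argument gave $x_j$ the value $a$. At most one $a$ qualifies. If none does, she uses a fixed default value.

By descending recursion, she then puts $F_i^t=S_i(F_{i+1}^t,\dots,F_n^t)$ for each existential $x_i$. She plays $s_t(x_i)=F_i^t(s_t|W_i)$.

Suppose that a universal $x_j$ is uniform from round $\gamma$ on. If an argument $w$ occurs in a round $t_w\ge\gamma$, then $F_j^t(w)=s_{t_w}(x_j)$ for all $t>t_w$. For any other $w$, the value $F_j^t(w)$ is constant for $t\ge\gamma$. There are fewer than $\mathrm{cf}(\lambda)$ arguments. Hence $F_j^t$ is eventually constant, and eventually $s_t(x_j)=F_j^t(s_t|W_j)$.

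Consequently, if all variables after an existential $x_i$ are eventually uniform, then $F_i^t$ is eventually constant and $x_i$ is eventually uniform too. So Eloise cannot lose by Item 1 of Construction 1. If all variables are eventually uniform, then all the $F_i^t$ stabilise. The eventual point is the one they determine, and it lies in $\Psi$.

Now assume that $\mu=\mathrm{cf}(\lambda)\le|A|$. The prefix $\forall^\emptyset x\,\exists^xy\,\forall^xz$ accepts the relation $y=z$. We show that Abelard nevertheless wins.

Fix distinct elements $a_\xi$ and a cofinal sequence of rounds $\gamma_\xi$, for $\xi<\mu$. Abelard plays in consecutive stages. Throughout stage $\xi$ he plays $x=a_\xi$ and $z=b_\xi$, where $b_\xi$ differs from Eloise's first value for $y$ in that stage. The stage ends once round $\gamma_\xi$ has passed and she has played two different values for $y$ during the stage.

The variable $z$ is uniform. If some stage never ends, the point is eventually constant with $y\neq z$, and Abelard wins. Otherwise every final segment contains a whole stage. Then $y$ is the last variable that is not eventually uniform, and he wins again. ∎

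**Proof of Theorem 5.** *Item 1.* At level $0$, use Hintikka's game for the normal form.

Otherwise the normal form contains, at some depth, a compound module whose inner modules are all simple. By duality, let it be $\exists^Wx[N]$. Since it is reduced, $N$ begins with some $\forall a$ such that $a\notin W$, and ends with some $Qv$ such that $v\in W$. By (F3), it contains some $\exists b$. We take $b=v$ if $Q=\exists$.

Let $A$ be the disjoint union of a singleton and two infinite sets $P$ and $S$. Give $a$ and $x$ the range $P$, give $b$ and $v$ the range $S$, and give every other variable the singleton range. With these ranges, the normal form accepts the relation $v=b\rightarrow x=a$ iff some function maps $S$ onto $P$.

By Lemma 3, the same holds without ranges for a relation $\Psi$ defined from $P$, $S$ and equality by a fixed quantifier-free formula. Let $S$ be countable. Then $\wp$ accepts $\Psi$ when $|P|=\aleph_0$ and rejects it when $|P|=\aleph_1$.

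However, strategies transfer between these two structures. A player simulates a play in the other structure, maintaining a finite partial injection that respects the three parts. The two plays have the same record. So, under any rule, a player who wins on one structure wins on both. Hence no rule is adequate.

*Item 2.* Suppose that a Borel rule is adequate on countable structures. Over the domain $\omega$, strategies are reals, and the record depends continuously on $\Psi$ and the play. For either player, having a winning strategy is therefore a $\boldsymbol\Sigma^1_2$ property of $\Psi$. By adequacy, $X_\wp\in\boldsymbol\Delta^1_2$. By Theorem 2, the level is at most $1$.

Conversely, let $M_1\cdots M_r$ be a normal form of level at most $1$. The players go through the modules from left to right, building a point. If they reach the end, Eloise wins iff this point lies in $\Psi$. At a simple module, its owner chooses a value.

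Let $M_j$ be compound and existential. By Skolemisation, $M_j$ accepts a relation $T$ iff there are relations and functions $\bar f$ such that $\forall\bar a\,\chi(T,\bar f,\bar a)$, for a fixed quantifier-free $\chi$. Abelard repeatedly asks for an entry of $T$ or $\bar f$, and Eloise supplies it. She loses as soon as her answers conflict or falsify an instance of $\chi$. At any time he may stop and select a point that she has declared to be in $T$, and play passes to $M_{j+1}$. If he never stops and she never loses, she wins. Universal modules are played dually. This rule is Borel.

We prove adequacy by descending induction on $j$. The case of a simple module is clear, and universal modules are dual to existential ones. Let $s$ be the point built before the compound existential module $M_j$, and put
$$T^*=\{t: M_{j+1}\cdots M_r\text{ accepts }\Psi_{s\cup t}\}.$$

If $M_j$ accepts $T^*$, Eloise answers according to $T^*$ and fixed witnesses $\bar f$. She never loses in this phase, and Abelard can only select a point of $T^*$.

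Otherwise, Abelard enumerates all entries, which is possible because the domain is countable. He stops if she declares a point outside $T^*$ to be in $T$, and he selects that point. If he never stopped and she never lost, her answers would describe a set $T\subseteq T^*$ accepted by $M_j$. This contradicts monotonicity. In both cases, the induction hypothesis completes the winning strategy. ∎
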